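\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\Irr}{\operatorname{Irr}}

\begin{document}

\title{Gevrey solutions of hypergeometric systems in two variables via two Cauchy problems}
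\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fern\'andez-Fern\'andez and Castro-Jim\'enez which computes the irregularity complex of the hypergeometric system of a plane monomial curve. It covers every parameter, Gevrey order and point of the singular locus, and it yields the explicit bases, the monodromy and the perversity. Below the slope the complex is constant along the singular locus, so it suffices to look at the origin. From the slope on, it splits into first order Euler equations in one variable.
\end{abstract}

\section*{Introduction}

Let $0<a<b$ be coprime integers, $A=(a\;\,b)$ and $\beta\in\CC$. The hypergeometric system $\cM_A(\beta)$ of \cite{GZK} is given on $\CC^2$ by the operators
$$P=\partial_1^b-\partial_2^a,\qquad E=ax_1\partial_1+bx_2\partial_2-\beta .$$
M.C. Fern\'andez-Fern\'andez and F.J. Castro-Jim\'enez \cite{FC} computed its irregularity complex of each Gevrey order $s$ along $Y=(x_2=0)$. The complex vanishes for $s<b/a$. For $s\geq b/a$ it is a local system of rank $a$ on the complement of the origin, extended by zero, with a basis of $\Gamma$--series. The purpose of this note is to give a simpler proof of that result (Theorem \ref{main}).

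The proof in \cite{FC} first solves the equation given by $E$. This turns $P$ into a recurrence whose coefficients are Pochhammer symbols depending on $\beta$. Its solutions are estimated by induction for $s\geq b/a$, and through tails of infinite series for $s<b/a$, where the case $\beta\in a\NN+b\NN$ needs a separate argument.

We first solve the equation given by $P$, and we work modulo polynomials. The recurrence is then $f_{i+b,j}-f_{i,j+a}=g_{ij}$, and one application of the triangle inequality, in which $\beta$ plays no part, controls it in either direction. For $s<b/a$ we prescribe Cauchy data on a line transverse to $Y$ and find that the solutions are entire in $x_1$. Hence the easy vanishing at the origin propagates along $Y$. For $s\geq b/a$ we prescribe Cauchy data on $Y$, and $E$ acts on them by operators $a(x_1\partial_1-\lambda)$. No $\Gamma$--series has to be estimated: their Gevrey index comes out as a corollary.

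The two variable results of \cite{FC} are an input both to the case of monomial curves in $\CC^n$ \cite{FCcurves} and to the integral representations of \cite{CG}. For general matrices, Gevrey solutions are constructed in \cite{F}, and the dimension of the generic stalk of the irregularity is studied in \cite{BF} and \cite{Tan} by means of characteristic cycles and the general theory of \cite{Meb} and \cite{LM}. We use none of these results.

Two ingredients of our proof are not new, although we prove them. The free resolution and the argument at the origin come from \cite[Sections 3 and 4]{FC}. The Cauchy problem for $P$ is classical. That holomorphic solutions of the heat equation are entire in the space variable goes back to S. Kovalevskaya \cite{Kow} (see also \cite{LMS}). The formal solution (\ref{Tk}) for $k=0$ and its Gevrey order can be found in \cite{MI}, and Lemma \ref{cauchy} is an elementary statement of the kind proved for Cauchy and Goursat problems in formal Gevrey classes in \cite{Yon}, \cite{Miy} and \cite{MH}. Our contribution is to deduce the whole irregularity complex from these facts.

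Sections \ref{sec-gevrey} and \ref{sec-system} fix the notation. Section \ref{sec-sol} states the theorem and introduces the complex that computes solutions. Section \ref{sec-origin} treats the origin and Section \ref{sec-p} the remaining points. Perversity and the slope are read off in the Conclusions.

\section{Gevrey series}\label{sec-gevrey}

Put $X=\CC^2$ and $Y=(x_2=0)$, and denote the origin by $0$. We regard sheaves supported on $Y$ as sheaves on $Y$. A section of the formal completion $\cO_{\widehat{X|Y}}$ over an open set $U\subset Y$ is a series
$$f=\sum_{j\geq0}f_j(x_1)\frac{x_2^j}{j!},\qquad f_j\in\cO_Y(U).$$
For $1\leq s<\infty$, it is {\em Gevrey of order $s$} if $\rho_s(f)=\sum_j f_j(x_1)x_2^j/j!^s$ converges near each point of $U$. The least such $s$ is its {\em Gevrey index}. We write $\cG_s=\cO_{\widehat{X|Y}}(s)$ for the $\cD_X$--module of these series, and $\cG_\infty=\cO_{\widehat{X|Y}}$. Thus $\cG_1=\cO_{X|Y}$, and one sets $\cQ_Y(s)=\cG_s/\cG_1$.

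Let $\cR\subset\cG_1$ be the constant sheaf with stalk $\CC[x_1,x_2]$, and let $\cF_s=\cG_s/\cR$. We have an exact sequence of sheaves of modules over the Weyl algebra
\begin{equation}\label{ses}
0\longrightarrow\cF_1\longrightarrow\cF_s\longrightarrow\cQ_Y(s)\longrightarrow0 .
\end{equation}

At a point $p=(\epsilon,0)$ we expand formal power series as
$$f=\sum_{i,j\geq0}f_{ij}\,\frac{(x_1-\epsilon)^i}{i!}\,\frac{x_2^j}{j!}.$$

\begin{definition}
Let $r,s>0$ be real. A family $(f_{ij})$ indexed by a subset of $\NN^2$, or a series with these coefficients, has type $(r,s)$ if $|f_{ij}|\leq C^{1+i+j}\,i!^r j!^s$ for some constant $C$.
\end{definition}

By Cauchy's inequalities, for $1\le s<\infty$ the stalk $\cG_{s,p}$ is the space of series of type $(1,s)$. The type can be tested with an increasing function of the single number $ri+sj$.

\begin{lemma}\label{weight}
A family has type $(r,s)$ if and only if $|f_{ij}|\leq w_C(ri+sj)$ for some $C\geq1$, where $w_C(d)=C^{1+d}(1+d)^d$.
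\end{lemma}

\begin{proof}
Put $u=ri$, $v=sj$, $d=u+v$ and $0^0=1$. We have
$$(n/e)^n\leq n!\leq n^n,\qquad u^uv^v\leq d^d\leq2^du^uv^v,\qquad d^d\leq(1+d)^d\leq e\,d^d,$$
where the bound with $2^d$ is the convexity of $t\log t$. So the ratio of $i!^rj!^s$ to $(1+d)^d$ lies between $c^{-1-d}$ and $c^{1+d}$ for some $c=c(r,s)$. Finally, each of $1+d$ and $1+i+j$ is at most a constant times the other.
\end{proof}

\section{The hypergeometric system and its $\Gamma$--series}\label{sec-system}

With $P$ and $E$ as in the Introduction, $\cM_A(\beta)=\cD_X/(\cD_XP+\cD_XE)$. Write $(z)_n=z(z-1)\cdots(z-n+1)$. For $v=(v_1,v_2)\in\CC\times\NN$ we use the $\Gamma$--series (see \cite{GZK}, \cite[Section 3.4]{SST})
$$\phi_v=\sum_{m\geq0}\frac{(v_1)_{bm}\;v_2!}{(v_2+am)!}\;x_1^{v_1-bm}x_2^{v_2+am}.$$
Once a branch of $\log x_1$ is fixed near $p\in Y\setminus\{0\}$, this is an element of $\cG_{\infty,p}$. For $0\leq k<a$ put
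$$\lambda_k=\frac{\beta-bk}{a},\qquad v^k=(\lambda_k,k).$$
If $\beta\notin a\NN+b\NN$, no $\lambda_k$ lies in $\NN$. If $\beta\in a\NN+b\NN$, then $\lambda_q\in\NN$ for exactly one index $q$, since $a$ and $b$ are coprime. In that case $\phi_{v^q}$ is a polynomial, and we put
$$\widetilde v=(\lambda_q-bm',\,q+am'),\qquad m'=\min\{m\in\NN: bm>\lambda_q\}.$$

\section{Gevrey solutions of $\cM_A(\beta)$}\label{sec-sol}

Following Z. Mebkhout \cite{Meb}, the irregularity complex of order $s$ is
$$\Irr_Y^{(s)}(\cM_A(\beta))=\RR\cH om_{\cD_X}(\cM_A(\beta),\cQ_Y(s)),$$
and $\Irr_Y=\Irr_Y^{(\infty)}$. The next statement gathers Theorems 4.1 and 5.9, Corollary 5.6\,ii), Proposition 5.14 and the Conclusions of \cite{FC}.

\begin{theorem}\label{main}
Let $\beta\in\CC$ and $1\leq s\leq\infty$.
\begin{enumerate}
\item[i)] The stalk of $\Irr_Y^{(s)}(\cM_A(\beta))$ at the origin is zero.
\item[ii)] If $s<b/a$, then $\Irr_Y^{(s)}(\cM_A(\beta))=0$.
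\item[iii)] If $s\geq b/a$, then $\Irr_Y^{(s)}(\cM_A(\beta))$ has cohomology only in degree $0$. On $Y\setminus\{0\}$ it is a direct sum of $a$ local systems of rank one, with monodromies $\exp(2\pi\sqrt{-1}\,\lambda_k)$, $0\leq k<a$. A basis of its stalk at $p\neq0$ is given by the classes of $\phi_{v^0},\ldots,\phi_{v^{a-1}}$, with $\phi_{v^q}$ replaced by $\phi_{\widetilde v}$ when $\beta\in a\NN+b\NN$.
\end{enumerate}
In particular, $\Irr_Y^{(s)}(\cM_A(\beta))$ is a perverse sheaf on $Y$, and the Gevrey filtration jumps only at $s=b/a$.
\end{theorem}

Since $PE=(E+ab)P$, every module $\cF$ over the Weyl algebra, or sheaf of such modules, gives a commutative square
$$\begin{CD}
\cF @>{E}>> \cF\\
@V{P}VV @VV{P}V\\
\cF @>{E+ab}>> \cF .
\end{CD}$$
Let $S(\cF)$ be its total complex $\cF\to\cF^2\to\cF$, in degrees $0,1,2$, with differentials $f\mapsto(Pf,Ef)$ and $(f,g)\mapsto(E+ab)f-Pg$. The functor $S$ preserves short exact sequences.

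\begin{lemma}\label{koszul}
\begin{enumerate}
\item[i)] If $\cF$ is a $\cD_X$--module, then the complex $S(\cF)$ represents $\RR\cH om_{\cD_X}(\cM_A(\beta),\cF)$.
\item[ii)] If $E$ and $E+ab$ are bijective on $\cF$, then $S(\cF)$ is acyclic.
\item[iii)] If $P$ is surjective on $\cF$ with kernel $\cK$, then $S(\cF)$ is quasi-isomorphic to its subcomplex $[\,\cK\xrightarrow{E}\cK\,]$, in degrees $0$ and $1$, whose second term is $0\oplus\cK$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\em i)} The stalks of $\cD_X$ have no zero divisors. So it suffices to show that $(E+ab,-P)$ generates the germs of pairs $(U,V)$ with $UP+VE=0$: this gives a free resolution $0\to\cD_X\to\cD_X^2\to\cD_X$ of $\cM_A(\beta)$, which $\cH om_{\cD_X}(-,\cF)$ turns into $S(\cF)$. If $V\neq0$, the principal symbols satisfy
$$\sigma(U)\,\xi_1^b=-\sigma(V)\,(ax_1\xi_1+bx_2\xi_2).$$
The prime element $\xi_1$ does not divide the last factor, so $\sigma(P)=\xi_1^b$ divides $\sigma(V)$. Adding a left multiple of $(E+ab,-P)$ to $(U,V)$ therefore lowers the order of $V$. Eventually $V=0$, and then $U=0$.

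{\em ii)} and {\em iii)} A square with two parallel bijective arrows has an acyclic total complex. This proves {\em ii)}. It also proves {\em iii)}, because in the quotient by the subcomplex both vertical arrows are the bijection $P:\cF/\cK\to\cF$.
\end{proof}

\section{Description of $\Irr_Y^{(s)}(\cM_A(\beta))$ at the origin}\label{sec-origin}

By (\ref{ses}) and Lemma \ref{koszul}\,{\em i)}, the following proposition implies Theorem \ref{main}\,{\em i)}.

\begin{proposition}\label{origin}
The complex $S(\cF_s)_0$ is acyclic for $1\leq s\leq\infty$.
\end{proposition}

\begin{proof}
The operator $E$ multiplies $x_1^ix_2^j$ by $ai+bj-\beta$, and this number has modulus at least $1$ for all but finitely many $(i,j)$. Dividing Taylor coefficients by numbers of modulus at least $1$ preserves $\cG_{s,0}$. So $E$ is bijective on $\cF_{s,0}=\cG_{s,0}/\CC[x_1,x_2]$. As $\beta$ is arbitrary, the same holds for $E+ab$, and Lemma \ref{koszul}\,{\em ii)} applies.
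\end{proof}

\section{Description of $\Irr_Y^{(s)}(\cM_A(\beta))$ away from the origin}\label{sec-p}

Both ranges of $s$ are governed by the next lemma, which holds at every point $p=(\epsilon,0)$, the origin included.

\begin{lemma}\label{cauchy}
Let $r,s>0$ be real and let $g$ be a formal power series at $p$.
\begin{enumerate}
\item[i)] The equation $Pf=g$ has a unique formal solution with prescribed data $(f_{ij})_{j<a}$. If $br\leq as$, and if $g$ and the data have type $(r,s)$, then $f$ has type $(r,s)$.
\item[ii)] The same holds with the data $(f_{ij})_{i<b}$ and the condition $br\geq as$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equation reads $f_{i,j+a}=f_{i+b,j}-g_{ij}$. For $j=k+am$ with $0\leq k<a$, its solution is
$$f_{ij}=f_{i+bm,\,k}-\sum_{l=0}^{m-1}g_{i+bl,\;j-a(l+1)} .$$
If $br\leq as$, every index $(i',j')$ on the right satisfies $ri'+sj'\leq ri+sj$. Take $C$ as in Lemma \ref{weight} for both $g$ and the data. Since $w_C$ is increasing,
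$$|f_{ij}|\leq(m+1)\,w_C(ri+sj)\leq 2^j\,w_C(ri+sj),$$
and the factor $2^j$ does not affect the type. This proves {\em i)}. We have not used $a<b$, so exchanging the two variables proves {\em ii)}.
\end{proof}

\subsection{Computation for $s<b/a$}

\begin{proposition}\label{below}
If $1\leq s<b/a$, then $S(\cF_s)$ is acyclic on all of $Y$.
\end{proposition}

\begin{proof}
By Lemma \ref{cauchy}\,{\em ii)} with $r=1$, the operator $P$ is surjective on $\cG_s$, hence on $\cF_s$. Its kernel on $\cF_s$ is $\cK=P^{-1}(\cR)/\cR$, where $P^{-1}(\cR)\subset\cG_s$. We claim that $\cK$ is a constant sheaf.

Let $f\in\cG_{s,p}$ be such that $Pf$ is a polynomial, and now take $r=as/b<1$. The data $(f_{ij})_{i<b}$ have type $(1,s)$, hence also type $(r,s)$ because $i$ is bounded. By Lemma \ref{cauchy}\,{\em ii)}, $f$ has type $(r,s)$. So $\rho_s(f)$ is majorized by
$$\sum_{i,j}C^{1+i+j}\,i!^{\,r-1}\,|x_1-\epsilon|^i\,|x_2|^j,$$
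which converges for all $x_1\in\CC$ and $|x_2|<1/C$. Thus $f$ extends to a section of $\cG_s$ on all of $Y$. By analytic continuation the extension is unique, and $P$ maps it to the same polynomial. Hence $P^{-1}(\cR)$ is a constant sheaf, and so is $\cK$.

By Lemma \ref{koszul}\,{\em iii)}, $S(\cF_s)$ is quasi-isomorphic to $[\,\cK\xrightarrow{E}\cK\,]$. This complex of constant sheaves on the connected space $Y$ is acyclic at the origin by Proposition \ref{origin}, hence everywhere.
\end{proof}

In particular $S(\cF_1)$ is acyclic, so (\ref{ses}) gives a quasi-isomorphism
\begin{equation}\label{irr}
S(\cF_s)\xrightarrow{\ \sim\ }\Irr_Y^{(s)}(\cM_A(\beta))\qquad(1\leq s\leq\infty).
\end{equation}
Together with Proposition \ref{below}, this proves Theorem \ref{main}\,{\em ii)}.

\subsection{Computation for $s\geq b/a$}

For $0\leq k<a$ and a holomorphic function $h(x_1)$ put
\begin{equation}\label{Tk}
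T_k(h)=\sum_{m\geq0}h^{(bm)}(x_1)\,\frac{x_2^{k+am}}{(k+am)!}.
\end{equation}

\begin{proposition}\label{above}
Let $b/a\leq s\leq\infty$ and let $(\cF,\cB)$ be one of the pairs of sheaves $(\cG_s,\cO_Y)$, $(\cR,\CC[x_1])$, $(\cF_s,\cO_Y/\CC[x_1])$. The maps $T_k$ induce a quasi-isomorphism
$$\bigoplus_{k=0}^{a-1}\Big[\,\cB\xrightarrow{\;a(x_1\partial_1-\lambda_k)\;}\cB\,\Big]\xrightarrow{\ \sim\ }S(\cF).$$
\end{proposition}

\begin{proof}
The equation $Pf=g$ reads $f_{j+a}=f_j^{(b)}-g_j$. So $f$ is determined by $g$ and the arbitrary data $f_0,\ldots,f_{a-1}$, and $f=\sum_{k<a}T_k(f_k)$ when $g=0$.

If $g\in\cG_{s,p}$ and the data are holomorphic at $p$, then $f\in\cG_{s,p}$. For $s<\infty$ this is Lemma \ref{cauchy}\,{\em i)} with $r=1$. For $s=\infty$ it holds because the recurrence keeps all the $f_j$ holomorphic on one disc. If $g$ and the data are polynomials, so is $f$, because the recurrence lowers degrees once the $g_j$ vanish.

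Thus, for the first two pairs, $P$ is surjective on $\cF$ and the $T_k$ identify $\cB^a$ with its kernel. By the snake lemma the same is true for the third pair. Finally, $E$ acts on the coefficient $f_k$ as $ax_1\partial_1+bk-\beta=a(x_1\partial_1-\lambda_k)$. We conclude by Lemma \ref{koszul}\,{\em iii)}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,iii)]
By Theorem \ref{main}\,{\em i)}, (\ref{irr}) and Proposition \ref{above}, it remains to study $L=x_1\partial_1-\lambda_k$ on $\cO_{Y,p}/\CC[x_1]$ for $p\neq0$. It is surjective, since $p$ is not a singular point of $L$.

Suppose that $Lh$ is a polynomial. As $Lx_1^n=(n-\lambda_k)x_1^n$, we can subtract a polynomial from $h$ so that $Lh=0$ if $\lambda_k\notin\NN$, and $Lh\in\CC x_1^{\lambda_k}$ if $\lambda_k\in\NN$. Hence the kernel is the line spanned by the nonzero class of
$$h_k=\begin{cases}x_1^{\lambda_k}&\text{if }\lambda_k\notin\NN,\\ x_1^{\lambda_k}\log x_1&\text{if }\lambda_k\in\NN.\end{cases}$$
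These lines form a local system on $Y\setminus\{0\}$. In both cases, a turn around the origin multiplies $h_k$ by $\exp(2\pi\sqrt{-1}\,\lambda_k)$ modulo polynomials.

So the classes of the $T_k(h_k)$ form a basis of the stalk at $p$. If $\lambda_k\notin\NN$, then $k!\,T_k(h_k)=\phi_{v^k}$. If $\lambda_q\in\NN$, then $h_q^{(\lambda_q+1)}=\lambda_q!/x_1$, so $h_q^{(bm')}$ is a nonzero multiple of $x_1^{\lambda_q-bm'}$. Splitting (\ref{Tk}) at $m=m'$ gives
\begin{equation}\label{log}
T_q(h_q)=\eta+c\,\phi_{\widetilde v},\qquad c\neq0,
\end{equation}
where $\eta$, the sum of the first $m'$ terms, is holomorphic at $p$ and so vanishes in $\cQ_Y(s)_p$.
\end{proof}

\subsection{Computation of $\cE xt^i_{\cD_X}(\cM_A(\beta),\cG_s)$}

The description in \cite{FC} of the solutions with values in $\cG_s$ follows as well.

\begin{corollary}
Write $H^i=\cE xt^i_{\cD_X}(\cM_A(\beta),\cG_s)_p$. Then $H^i=0$ for $i\geq2$, and:
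\begin{enumerate}
\item[i)] If $p\neq0$ and $s\geq b/a$, then $\phi_{v^0},\ldots,\phi_{v^{a-1}}$ is a basis of $H^0$, and $H^1=0$.
\item[ii)] Let $p=0$ or $s<b/a$. If $\beta\notin a\NN+b\NN$, then $H^0=H^1=0$. Otherwise $H^0$ and $H^1$ are lines, spanned by $\phi_{v^q}$ and by the class of $(0,\phi_{v^q})$; for $p\neq0$ the class of $(P\phi_{\widetilde v},0)$ also spans $H^1$.
\item[iii)] Each series in the basis of Theorem \ref{main}\,iii) has Gevrey index $b/a$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case {\em i)} apply Proposition \ref{above} to $(\cG_s,\cO_Y)$. In case {\em ii)}, $S(\cF_s)_p$ is acyclic, so $S(\cR)_p\to S(\cG_s)_p$ is a quasi-isomorphism and we apply Proposition \ref{above} to $(\cR,\CC[x_1])$. On $\CC[x_1]$ the operator $x_1\partial_1-\lambda_k$ is bijective unless $\lambda_k\in\NN$, and then $x_1^{\lambda_k}$ spans its kernel and its cokernel. For $p\neq0$, (\ref{log}) and $E\phi_{\widetilde v}=0$ show that the coboundary of $\eta$ is $(-cP\phi_{\widetilde v},\frac{a}{q!}\phi_{v^q})$, which gives the second generator.

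The series in {\em iii)} have order $b/a$ by Proposition \ref{above} and (\ref{log}). If one of them had order $s<b/a$, its nonzero class would contradict Theorem \ref{main}\,{\em ii)}.
\end{proof}

\section*{Conclusions}

1) By parts {\em i)}--{\em iii)} of Theorem \ref{main}, $\Irr_Y^{(s)}(\cM_A(\beta))$ is a single sheaf in degree $0$, locally constant on $Y\setminus\{0\}$ and zero at the origin. It is therefore constructible and has no nonzero section supported at a point. For a sheaf in degree $0$ on a smooth curve, these are exactly the conditions for perversity (see \cite{BBD}; we normalize degrees as in \cite{Meb}).

2) The complex is zero for $s<b/a$, and for $s\geq b/a$ it has a basis which does not depend on $s$. So the Gevrey filtration has exactly one jump, at $b/a$. This completes the proof of Theorem \ref{main}. The slope $b/a$ is the one order $s$ for which both Cauchy problems of Lemma \ref{cauchy} satisfy their condition with $r=1$.

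\begin{thebibliography}{99}

\bibitem{BBD} A.A. Beilinson, J. Bernstein and P. Deligne, {\em Faisceaux pervers}, Ast\'erisque 100 (1982), 5--171.

\bibitem{BF} C. Berkesch and M.C. Fern\'andez-Fern\'andez, {\em Characteristic cycles and Gevrey series solutions of $A$-hypergeometric systems}, arXiv:1902.04339.

\bibitem{CG} F.J. Castro-Jim\'enez and M. Granger, {\em Gevrey expansions of hypergeometric integrals I}, arXiv:1212.1410.

\bibitem{F} M.C. Fern\'andez-Fern\'andez, {\em Irregular hypergeometric $\cD$-modules}, arXiv:0906.3478.

\bibitem{FC} M.C. Fern\'andez-Fern\'andez and F.J. Castro-Jim\'enez, {\em Gevrey solutions of irregular hypergeometric systems in two variables}, arXiv:0811.3390. Numbering refers to the version of 20 November 2008.

\bibitem{FCcurves} M.C. Fern\'andez-Fern\'andez and F.J. Castro-Jim\'enez, {\em Gevrey solutions of the irregular hypergeometric system associated with an affine monomial curve}, Trans. Amer. Math. Soc. 363 (2011), 923--948.

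\bibitem{GZK} I.M. Gel'fand, A.V. Zelevinsky and M.M. Kapranov, {\em Hypergeometric functions and toral manifolds}, Funct. Anal. Appl. 23 (1989), 94--106.

\bibitem{Kow} S. von Kowalevsky, {\em Zur Theorie der partiellen Differentialgleichungen}, J. Reine Angew. Math. 80 (1875), 1--32.

\bibitem{LM} Y. Laurent and Z. Mebkhout, {\em Pentes alg\'ebriques et pentes analytiques d'un $\cD$-module}, Ann. Sci. \'Ecole Norm. Sup. (4) 32 (1999), 39--69.

\bibitem{LMS} D.A. Lutz, M. Miyake and R. Sch\"afke, {\em On the Borel summability of divergent solutions of the heat equation}, Nagoya Math. J. 154 (1999), 1--29.

\bibitem{Meb} Z. Mebkhout, {\em Le th\'eor\`eme de positivit\'e de l'irr\'egularit\'e pour les $\cD_X$-modules}, The Grothendieck Festschrift III, Progr. Math. 88, Birkh\"auser, 1990, 83--132.

\bibitem{Miy} M. Miyake, {\em Newton polygons and formal Gevrey indices in the Cauchy--Goursat--Fuchs type equations}, J. Math. Soc. Japan 43 (1991), 305--330.

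\bibitem{MH} M. Miyake and Y. Hashimoto, {\em Newton polygons and Gevrey indices for linear partial differential operators}, Nagoya Math. J. 128 (1992), 15--47.

\bibitem{MI} M. Miyake and K. Ichinobe, {\em A remark on $k$-summability of divergent solution of a non-Kowalevski type equation with Cauchy data of entire functions}, RIMS K\^oky\^uroku 1367.

\bibitem{SST} M. Saito, B. Sturmfels and N. Takayama, {\em Gr\"obner deformations of hypergeometric differential equations}, Springer, 2000.

\bibitem{Tan} S. Tan, {\em Characteristic cycles and Gevrey irregularity in hypergeometric families}, arXiv:2610.12330.

\bibitem{Yon} A. Yonemura, {\em Newton polygons and formal Gevrey classes}, Publ. Res. Inst. Math. Sci. 26 (1990), 197--204.

\end{thebibliography}

\end{document}
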